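\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\co}{\mathcal O}
\newcommand{\gp}{\mathfrak p}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\n}{\operatorname{N}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\vol}{\operatorname{vol}}
\DeclareMathOperator*{\res}{Res}

\begin{document}

\title[Residues of orbital $L$-functions]
{Residues of orbital $L$-functions for the space of binary cubic forms}
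\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Taniguchi and Thorne evaluated the residues of their orbital $L$-functions when the modulus is cube free or the congruence class is maximal. We give closed formulas for every modulus, every class and every character, and deduce a criterion for the existence of each pole. The local formulas hold over all non-archimedean local fields, wildly ramified characters included. We also show that the orbital Gauss sums modulo $p^4$ involve Frobenius traces of elliptic curves.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In 1972, Shintani \cite{Sh} continued the Dirichlet series of class numbers of integral binary cubic forms to the complex plane, and found poles at $s=1$ and $s=5/6$. The residues are the coefficients of the two main terms in the counting function. This paper determines them under arbitrary congruence conditions.

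Let
\[
G:=\mathrm{GL}_2,\qquad V:=\{x(u,v)=x_1u^3+x_2u^2v+x_3uv^2+x_4v^3\},
\]
with the action $(gx)(w)=(\det g)^{-1}x(wg)$, and let $P(x)$ be the discriminant. Put $G_N=G(\Z/N\Z)$ and $V_N=V(\Z/N\Z)$. For $a\in V_N$ and a primitive Dirichlet character $\chi$ of conductor dividing $N$, Taniguchi and Thorne \cite{TT} defined the {\em partial zeta function} and the {\em orbital $L$-function}
\begin{align*}
\xi_\pm(s,a)&:=\frac1{[\mathrm{SL}_2(\Z):\Gamma(N)]}
\sum_{\substack{x\in\Gamma(N)\backslash(a+NV(\Z))\\ \pm P(x)>0}}
\frac{|\Gamma(N)_x|^{-1}}{|P(x)|^s},\\
\xi_\pm(s,\chi,a)&:=\sum_{g\in G_N}\chi(\det g)\,\xi_\pm(s,ga).
\end{align*}
We write $\xi={}^t(\xi_+,\xi_-)$. Since $\xi(s,a)=|G_N|^{-1}\sum_\chi\xi(s,\chi,a)$ \cite[Proposition 3.4]{TT}, it is enough to treat the latter. Building on work of F.~Sato \cite{Sa}, Wright \cite{W1} and Datskovsky--Wright \cite{DW}, they proved a functional equation and the following.

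\begin{thm}[{\cite[Proposition 8.2, Theorem 8.5, Lemma 8.11]{TT}}]\label{thm:TT}
The function $\xi(s,\chi,a)$ is holomorphic apart from possible simple poles at $s=1$ if $\chi=\mathbf 1$, and at $s=5/6$ if $\chi^3=\mathbf 1$. In these cases
\begin{align*}
\res_{s=1}\xi(s,\mathbf 1,a)&=\frac{|G_N|}{N^4}
\biggl\{\frac{\pi^2}{36}\binom13+\frac{\pi^2}{12}\binom11\prod_{p^e\|N}\cB_e(a)\biggr\},\\
\res_{s=5/6}\xi(s,\chi,a)&=\frac{|G_N|}{N^4}\,
\frac{2\pi^2L(1/3,\chi^{-1})}{9\Gamma(2/3)^3}\binom1{\sqrt3}\prod_{p^e\|N}\cC_e(a,\chi_p),
\end{align*}
where $\cB_e$ and $\cC_e$ are the integrals \eqref{eq:BC} over $\Q_p$.
\end{thm}

Here $\chi_p$ is the $p$-component of the finite order idele class character that agrees with $\chi$ on $\widehat\Z^\times$.

The main theorem of \cite{TT} (Theorem 1.2 there) makes these residues explicit if $N$ is cube free, or if $a$ detects rings maximal at all $p\mid N$. The proof goes orbit by orbit, with a computer calculation at $p=3$. We remove both hypotheses, and allow any local field.

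Let $F$ be a non-archimedean local field with integer ring $\co$, maximal ideal $\gp=(\varpi)$ and residue field $\F_q$. The number of orbits modulo $\gp^e$ grows with $e$, but only four cases need to be distinguished.

\begin{defn}\label{defn:type}
Let $1\le\ell\le e$ and $a\in V(\co/\gp^e)$. The {\em type of $a$ at level $\ell$} is:
\begin{itemize}
\item $0$, if $a\equiv0\bmod\gp^\ell$;
\item III, if after translating by $G(\co)$ we have $m:=\ord a_1<\ell$ and
\[
\ord a_2\ge\tfrac{2m+\ell}3,\qquad \ord a_3\ge\tfrac{m+2\ell}3,\qquad \ord a_4\ge\ell,
\]
in which case we put $r:=\lceil(\ell-m)/3\rceil$;
\item II, if after translating by $G(\co)$ we have $h:=\ord a_2<\ell$ and
\[
\ord a_1>\tfrac{3h-\ell}2,\qquad \ord a_3\ge\tfrac{h+\ell}2,\qquad \ord a_4\ge\ell,
\]
in which case we put $r:=\lceil(\ell-h)/2\rceil$;
\item I, otherwise.
\end{itemize}
\end{defn}

The types exclude one another (Lemma \ref{lem:discs}). Replacing $a$ by $ga$ fixes $\cB_e$ and multiplies $\cC_e$ by $\chi(\det g)^{-1}$. So in types II and III we always assume that $a$ itself satisfies the inequalities. Our main result is as follows.

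\begin{thm}\label{thm:main}
Let $\chi$ be a character of $F^\times$ of conductor $\gp^c$ with $\chi^3=\mathbf 1$. Let $e\ge\max(c,1)$ and $a\in V(\co/\gp^e)$. Choose any lift $x\in V(\co)$ of $a$ with $P(x)\ne0$, and let $E$ be its \'etale cubic $F$-algebra.
\begin{enumerate}[{\rm(1)}]
\item Let $c=0$ and $z:=\chi(\varpi)q^{-1/3}$. According to the type of $a$ at level $e$,
\[
\begin{array}{l|c|l}
\hline
\text{\rm Type}&\cB_e(a)&(1-q^{-2})\,\cC_e(a,\chi)\\
\hline\hline
0&1&z^{-2e}(1-q^{-2})\\
{\rm I}&n(x)&z^{-k}(1-z)\prod_i(1+z^{d_i})\\
{\rm II}&1+q^{e-r}Q_e(H)&z^{-2h-\lfloor(e-h)/2\rfloor}(1+z)(1-q^{-1})\\
{\rm III},\ e-m\equiv0\bmod3&q^{e-r}Q_e(H)&z^{-e-m}(1-z^4)\\
{\rm III},\ e-m\equiv1\bmod3&q^{e-r}Q_e(H)&z^{1-e-m}(1-z^4)\\
{\rm III},\ e-m\equiv2\bmod3&q^{e-r}Q_e(H)&z^{1-e-m}(1+z)(1-z^2)\\
\hline
\end{array}
\]
Here $n(x)$ is the number of roots of $x$ in $\PP^1(F)$, the $d_i$ are the residue degrees of the factors of $E$, and $2k=\ord P(x)-\ord\operatorname{Disc}(\co_E)$. Also $H(t):=x_3+2x_2\varpi^rt+3x_1\varpi^{2r}t^2$, and $Q_e$ is given by \eqref{eq:Q}.
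\item Let $c\ge1$. According to the type of $a$ at level $e-c+1$,
\[
\begin{array}{l|l}
\hline
\text{\rm Type}&(1-q^{-2})\,\cC_e(a,\chi)\\
\hline\hline
\text{\rm I, or III with $j>0$ even}&\chi(P(x))\,|P(x)|^{-1/6}\,\Gamma_E(\chi)\\
\text{\rm III with $j=0$}&\chi(x_1)\,q^{2m/3+r-1}\\
\text{\rm 0, II, or III with $j$ odd}&0\\
\hline
\end{array}
\]
Here $\Gamma_E(\chi)\ne0$ is the gamma factor evaluated in \eqref{eq:gamma}. The integer $j$ is the conductor, in the sense of Definition \ref{defn:j}, attached to
\begin{equation}\label{eq:b}
b_i:=\varpi^{i(1-r)}x_{i+1}/x_1\qquad(i=1,2,3).
\end{equation}
It is $0$ if $c=1$, hence whenever the residue characteristic is not $3$.
\end{enumerate}
\end{thm}

Theorems \ref{thm:TT} and \ref{thm:main} give the residues of $\xi(s,\chi,a)$ and $\xi(s,a)$ for all $N$, $a$ and $\chi$. They also tell us which of the possible poles occur.

\begin{cor}\label{cor:poles}
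The function $\xi_\pm(s,\chi,a)$ has a pole at $s=1$ if and only if $\chi=\mathbf1$. It has a pole at $s=5/6$ if and only if $\chi^3=\mathbf1$, $L(1/3,\chi^{-1})\ne0$, and the following holds for each $p^e\|N$ at which $\chi$ ramifies.
\begin{enumerate}[{\rm(1)}]
\item If $p\ne3$, then $a$ has type {\rm I} or {\rm III} at level $e$.
\item If $p=3$, then $a$ has type {\rm I} or {\rm III} at level $e-1$, and in type {\rm III} either $9\nmid b_2$ or $9\mid b_1+b_3$.
\end{enumerate}
\end{cor}

The condition on $L(1/3,\chi^{-1})$ is automatic under GRH.

One would like the functional equation to be equally explicit. Its coefficients \cite[Proposition 4.8]{TT} are the orbital Gauss sums
\[
W(\chi,a,b):=\sum_{g\in G_N}\chi(\det g)\exp\bigl(2\pi\sqrt{-1}\,[ga,b]/N\bigr),
\qquad b\in(\Z/N\Z)^4,
\]
where $[x,y]=\sum x_iy_i$. Their study for general $N$ is proposed in \cite[\S1]{TT}. The values tabulated in \cite[\S6]{TT} for $N=p$ (due to Mori \cite{Mo}) and for $N=p^2$ come from a finite list of polynomials in $p$. Our second result shows that no such list exists for $N=p^4$.

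\begin{thm}\label{thm:elliptic}
Let $A,B\in\Z$, and let $p\nmid 6B(4A^3+B^2)$ be a prime. Let $\cE$ be the elliptic curve $Y^2=BX^3+3AX^2+1$, and put $t_p:=p+1-|\cE(\F_p)|$. Then for $N=p^4$,
\[
W\bigl(\mathbf1,(1,0,-p^2,0),(p^3B,p^2A,0,1)\bigr)=-p^{13}\bigl(t_p+|\cE(\F_p)[2]|\bigr).
\]
For $A=B=1$, no finite set of rational functions of $p$ accounts for these values.
\end{thm}

We do not evaluate $W(\chi,a,b)$ in general. For $b=(1,0,0,0)$ we do so for all prime powers $N$ and all $\chi$ and $a$ (Proposition \ref{prop:cube}).

We comment on related work. Datskovsky and Wright \cite[\S5]{DW} evaluated the local densities on nonsingular orbits for trivial and tamely ramified characters. Together with \cite{TT} and homogeneity, this covers the classes over $\Q_p$ that lie inside a single orbit. The new points here are the classes near the singular locus, the precise range in which the nonsingular value persists, and the treatment of wild ramification. General local conditions also appear in \cite{BST, BTT, SST, LT}. As far as we know, the general density there is left as an integral or a sum. Proposition \ref{prop:gamma} is, for $E=F^3$, a case of the Gelfand--Graev beta identity \cite{GGP}, and its finite field analogue is Wright's theorem \cite{W2}. Our use of Hensel's lemma is in the manner of Igusa \cite{Ig}. The proof of Lemma \ref{lem:wild} adapts Singer's observation \cite{Si} that a line in a cubic extension is a difference set.

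Section \ref{sec:integrals} defines the local integrals, and Section \ref{sec:types} explains the types geometrically. Section \ref{sec:prelim} evaluates three auxiliary integrals. We prove Theorem \ref{thm:main} and Corollary \ref{cor:poles} in Section \ref{sec:residue}, and treat the Gauss sums in Section \ref{sec:gauss}.

\bigskip
\noindent{\bf Notation.}
We normalize $\ord\varpi=1$, $|\varpi|=q^{-1}$ and $\vol(\co)=1$. We fix an additive character $\psi$ of $F$ that is trivial on $\co$ but not on $\gp^{-1}$. Norms and traces down to $F$ are written $\n$ and $\tr$. Numbered references to \cite{TT} are to its arXiv version.

\section{Residues as integrals}\label{sec:integrals}

We keep the notation of Theorem \ref{thm:main}, and put
\[
\ell:=e+1-\max(c,1),\qquad \omega:=\chi\,|\cdot|^{1/3},\qquad
\nu:=\omega^{-2}=\chi\,|\cdot|^{-2/3},\qquad f(t):=x(t,1).
\]
Thus $z=\omega(\varpi)$ satisfies $z^3=q^{-1}$, and
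\begin{equation}\label{eq:Lambda}
\Lambda(n):=\int_{\gp^n}\nu(y)\,dy=
\begin{cases}(1-q^{-1})z^n/(1-z)&c=0,\\0&c\ge1.\end{cases}
\end{equation}

We represent points of $\PP^1=\PP^1(F)$ by primitive vectors $w\in\co^2$, and let $dw$ be the $G(\co)$-invariant measure of mass $1+q^{-1}$. Since $\nu(x(\lambda w))=|\lambda|^{-2}\nu(x(w))$, the measure $\nu(x(w))\,dw$ equals $\nu(x(t,1))\,dt$ on the whole chart $t\in F$. Likewise it equals $\nu(x(1,s))\,ds$ for $s=1/t$. Put
\begin{gather*}
Z_\ell:=\{w\in\PP^1\mid x(w)\in\gp^\ell\},\\
M_\ell(a):=\int_{\PP^1\setminus Z_\ell}\nu(x(w))\,dw+q^\ell\Lambda(\ell)\vol(Z_\ell).
\end{gather*}

Let $\|y\|_e$ be the mean of $|\cdot|$ over $y+\gp^e$. It is $|y|$ if $y\notin\gp^e$, and $q^{1-e}/(q+1)$ otherwise. For $w\in Z_e$ put $\partial x(w):=(gx)_2$, where $g\in G(\co)$ has first row $w$. This is well defined modulo $\gp^e$ up to a unit, and we may take $\partial x(t,1)=f'(t)$ for $t\in\co$. We define
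\begin{equation}\label{eq:BC}
\begin{split}
\cB_e(a)&:=q^e\int_{Z_e}\|\partial x(w)\|_e\,dw,\\
(1-q^{-2})\,\cC_e(a,\chi)&:=
\begin{cases}(1-z)M_\ell(a)&c=0,\\ M_\ell(a)&c\ge1.\end{cases}
\end{split}
\end{equation}
These do not depend on the lift $x$. For $F=\Q_p$ they are the finite averages of \cite[Definition 8.10, Lemma 8.11]{TT}, written as integrals.

\section{Description of the types}\label{sec:types}

In this section we assume $a\not\equiv0\bmod\gp^\ell$. Given $w\in Z_\ell$, translate by $G(\co)$ so that $w=(0,1)$. Then $x_4\in\gp^\ell$. Put
\[
\rho_i:=(\ell-\ord x_{4-i})/i\quad(i=1,2,3),\qquad \rho:=\max\rho_i>0.
\]
The {\em weight} of $w$ is the largest $i$ with $\rho_i=\rho$. Let $D_w\subset\PP^1(\overline F)$ be the disc $\ord t\ge\rho$.

\begin{lem}\label{lem:discs}
The discs $D_w$ are pairwise equal or disjoint, and $Z_\ell$ is the set of their rational points. The number of roots of $x$ in $D_w$ is the weight of $w$. The class $a$ has type {\rm II} (resp.\ {\rm III}) if and only if some $w$ has weight $2$ (resp.\ $3$).
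\end{lem}

\begin{proof}
For rational $\rho'>0$, the minimum of $\ord f$ on $\{t\in\overline F\mid\ord t\ge\rho'\}$ is $\min_{0\le i\le3}(\ord x_{4-i}+i\rho')$. This is at least $\ell$ exactly when $\rho'\ge\rho$. So $D_w$ is the largest disc about $w$ on which $\ord x\ge\ell$, and the first assertion follows. The second is read off from the Newton polygon of $f$. The inequalities of Definition \ref{defn:type} say precisely that $(0,1)$ lies in $Z_\ell$ and has weight $2$ or $3$.
\end{proof}

Since $x$ has three roots, at most one disc has weight greater than $1$. Let $Z^*$ be the set of its rational points. Thus $Z^*=\{(t,1)\mid t\in\gp^r\}$ in types II and III, and $Z^*=\emptyset$ in type I.

We use Hensel's lemma in the following form. Let $y(t)=y_0+y_1t+y_2t^2+y_3t^3$ and $n\in\Z$ satisfy
\begin{equation}\label{eq:hensel}
\ord y_0\ge\ord y_1+n,\qquad \ord y_i+in>\ord y_1+n\quad(i=2,3).
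\end{equation}
Then $y$ maps $\gp^n$ onto $y_1\gp^n$ and multiplies all distances by $|y_1|$. Hence it has exactly one root in $\gp^n$, we have $|y'|=|y_1|$ there, and
\begin{equation}\label{eq:linear}
\int_{\gp^n}\nu(y(t))\,dt=|y_1|^{-1}\Lambda(n+\ord y_1).
\end{equation}

\begin{prop}\label{prop:reduce}
We have
\begin{equation}\label{eq:Mreduce}
M_\ell(a)=\int_{\PP^1\setminus Z^*}\nu(x(w))\,dw+q^\ell\Lambda(\ell)\vol(Z^*).
\end{equation}
If $\ell=e$, and $n^*$ is the number of roots of $x$ in $\PP^1\setminus Z^*$, then
\begin{equation}\label{eq:Breduce}
\cB_e(a)=n^*+q^e\int_{Z^*}\|f'(t)\|_e\,dt.
\end{equation}
\end{prop}

\begin{proof}
Let $w=(0,1)$ have weight $1$. Then $f$ satisfies \eqref{eq:hensel} with $n=\rho=\ell-\ord x_3$. By \eqref{eq:linear},
\[
\int_{\gp^n}\nu(f(t))\,dt=q^\ell\Lambda(\ell)\vol(\gp^n).
\]
So this disc may be moved from the second term of $M_\ell(a)$ to the first, which gives \eqref{eq:Mreduce}. If $\ell=e$, the disc contains one root and contributes $q^{e-n}|x_3|=1$ to $\cB_e(a)$. Every rational root lies in $Z_e$, so \eqref{eq:Breduce} follows.
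\end{proof}

\section{Preliminaries for explicit computation}\label{sec:prelim}

\subsection{The complete integral}

Give $E$ the Haar measure for which $\co_E$ has volume $|\operatorname{Disc}(\co_E)|^{1/2}$, and define
\[
\Gamma_E(\chi):=\int_{\varpi^{-n}\co_E}\nu(\n y)\,\psi(\tr y)\,dy\qquad(n\gg0).
\]
This is the product of the analogous integrals $\Gamma_K(\chi)$ over the field factors $K$ of $E$. Let $K$ have uniformizer $\Pi$, residue cardinality $q_K$ and different $(\Pi^\delta)$. Let $\vartheta:=\omega\circ\n$ have conductor $(\Pi^{c'})$. Integrating over each set $\Pi^i\co_K^\times$, we find that the integral stabilizes, with value
\begin{equation}\label{eq:gamma}
\Gamma_K(\chi)=
\begin{cases}
q_K^{-\delta/2}\,\vartheta(\Pi)^{-\delta}\,(1+\vartheta(\Pi))&c'=0,\\[1mm]
\displaystyle q_K^{-c'-\delta/2}\sum_{u\in(\co_K/\Pi^{c'})^\times}
\vartheta(u\Pi^{-c'-\delta})\,\psi(\tr(u\Pi^{-c'-\delta}))&c'\ge1.
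\end{cases}
\end{equation}
In the first case, the usual quotient $(1-q_K^{-1}\vartheta(\Pi)^{-1})/(1-\vartheta(\Pi))$ equals $1+\vartheta(\Pi)$ because $\vartheta(\Pi)^3=q_K^{-1}$. In the second case the sum is a primitive Gauss sum. Hence $\Gamma_E(\chi)\ne0$.

\begin{prop}\label{prop:gamma}
For any $x\in V(F)$ with $P(x)\ne0$,
\[
\cI(x):=\int_{\PP^1}\nu(x(w))\,dw=\chi(P(x))\,|P(x)|^{-1/6}\,\Gamma_E(\chi).
\]
\end{prop}

\begin{proof}
The integral converges absolutely, since the roots are simple. If $x$ is replaced by $gx$ with $g\in G(F)$, both sides are multiplied by $\omega(\det g)^{-1}$. We may therefore assume $x(u,v)=\n(u-\theta v)$ with $E=F[\theta]$. Write $P=P(x)=-\n f'(\theta)$, and use the coordinates
\[
y=(u-v\theta+\tau\theta^2)/f'(\theta)
\]
on $E$. Then $dy=|P|^{-1/2}du\,dv\,d\tau$, and $\tr y=\tau$ by Euler's lemma. On $\tau=0$ we have $\n y=-x(u,v)/P$.

Put $U:=\co_E\setminus\varpi\co_E$ and
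\[
\phi(\tau):=|P|^{-1/2}\iint_{y\in U}\nu(\n y)\,du\,dv.
\]
This is an integrable function of $\tau$. Each line through the origin meets $U$ in a single $\co^\times$-orbit. So the substitution $u=tv$ gives
\begin{equation}\label{eq:phi0}
\phi(0)=(1-q^{-1})\,|P|^{-1/2}\nu(P)^{-1}\,\cI(x).
\end{equation}

We claim that $\phi$ is constant near $0$. Let $y_0\in U$ have trace $0$. If $\n y_0\ne0$, then $\nu\circ\n$ is constant on a ball about $y_0$. Otherwise exactly one homomorphism $\sigma\colon E\to\overline F$ kills $y_0$, because two would force $y_0=0$. This $\sigma$ takes values in $F$, and $\nu\circ\n$ is a constant multiple of $\nu\circ\sigma$ on a ball about $y_0$. Choose $\epsilon\in E$ of trace $1$, with $\sigma(\epsilon)=0$ in the second case. For small $\tau$, translation by $\tau\epsilon$ preserves the ball and the integrand, and carries the slice of trace $0$ to the slice of trace $\tau$. By compactness, finitely many disjoint balls of this kind in $U$ cover all points of $U$ of small trace. This proves the claim.

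Now let $J(\lambda):=\int_{\co_E}\nu(\n y)\psi(\lambda\tr y)\,dy$. By homogeneity, $J(\lambda)=|\lambda|^{-1}\Gamma_E(\chi)$ for large $|\lambda|$, and the Fourier transform of $\phi$ is $J(\lambda)-q^{-1}J(\varpi\lambda)$. Hence for large $n$,
\begin{align*}
\phi(0)=q^n\int_{\gp^n}\phi(\tau)\,d\tau
&=\int_{\gp^{-n}}\bigl(J(\lambda)-q^{-1}J(\varpi\lambda)\bigr)d\lambda\\
&=\int_{|\lambda|=q^n}J(\lambda)\,d\lambda=(1-q^{-1})\,\Gamma_E(\chi).
\end{align*}
Comparison with \eqref{eq:phi0} gives the formula.
\end{proof}

\subsection{An incomplete integral}

Let $b_1,b_2,b_3\in\gp$, and assume that
\[
R:=\co[\eta]/(\eta^3-b_1\eta^2+b_2\eta-b_3)
\]
has nonzero discriminant. It is a local ring with $R/\gp R=\F_q[\eta]/(\eta^3)$, and $\n(1+t\eta)=1+b_1t+b_2t^2+b_3t^3$. Put
\[
S:=\int_\co\nu(\n(1+t\eta))\,dt,\qquad S':=\int_{F\setminus\co}\nu(\n(1+t\eta))\,dt.
\]
For $i\ge0$ let
\[
R_i:=\co+\gp^{\lceil i/2\rceil}\eta+\gp^{\lfloor i/2\rfloor}\eta^2.
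\]
These form a decreasing chain of subrings, since $R_{2i}=\co+\gp^iR$ and $R_{2i+1}=\co+\gp^i(\gp R+\eta^2R)$.

\begin{defn}\label{defn:j}
The {\em conductor} $j$ is the least $i\ge0$ such that $\chi\circ\n$ is trivial on $R_i^\times$.
\end{defn}

The norm of a unit of $R$ is a cube modulo $\gp$. So $j=0$ if $c\le1$.

\begin{lem}\label{lem:wild}
If $j=0$ then $S=1$. If $j$ is odd then $S=0$. If $j>0$ is even then $|S|^2=q^{-j/2}$ and $S'=0$.
\end{lem}

\begin{proof}
The first statement is clear. For the others we compute $\overline SS$ and $\overline SS'$.

Let $s\in\co$, $u_s:=1+s\eta\in R^\times$ and $\sigma:=-s/(1+b_1s)$. Multiplying out, one checks that
\[
\eta/u_s=\bigl(b_3s^2+(1+b_1s)\eta-s\eta^2\bigr)/\n(u_s).
\]
Therefore division by $u_s$ is an isomorphism
\[
\co+\co\eta=\co u_s+\co\eta\ \longrightarrow\ \co+\co(\eta+\sigma\eta^2).
\]
It preserves the invariant measures on the two projective lines. It also preserves the property of being a unit of $R$, and it multiplies $\nu\circ\n$ by $\overline{\chi(\n u_s)}$. On the target line, the units are represented by $1+t(\eta+\sigma\eta^2)$ with $t\in\co$, and the other points by $t+\eta+\sigma\eta^2$ with $t\in\gp$. The map $s\mapsto\sigma$ is an isometry of $\co$ onto itself. Integrating over $s$, we obtain
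\begin{align}
\overline SS&=\int_\co\int_\co\chi(\n(1+t\eta+t\sigma\eta^2))\,dt\,d\sigma,\label{eq:SS}\\
\overline SS'&=\int_\co\int_\gp\nu(\n(t+\eta+\sigma\eta^2))\,dt\,d\sigma.\label{eq:SS'}
\end{align}

The function $\nu\circ\n$ is invariant under $\co^\times$. So \eqref{eq:SS'} is a multiple of its integral over $Y:=\gp+\co^\times\eta+\co\eta^2$. This set is the preimage of the set of generators of the maximal ideal of $R/\gp R$, so it is stable under $R^\times$. If $j>0$, then $\chi\circ\n$ is nontrivial on $R^\times$, and hence $\overline SS'=0$.

Next let $I_i$ be the integral of $\chi(\n(1+t\eta+t'\eta^2))$ over $(t,t')\in\gp^{\lceil i/2\rceil}\times\gp^{\lfloor i/2\rfloor}$. It equals $q^{-i}$ times the mean of $\chi\circ\n$ over $R_i^\times$. Thus $I_i=q^{-i}$ for $i\ge j$, and $I_i=0$ for $i<j$. In \eqref{eq:SS}, split according to $i=\ord t$ and put $t'=t\sigma$. We get
\[
|S|^2=\sum_{i\ge0}q^i(I_{2i}-I_{2i+1})
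=\sum_{2i\ge j}q^{-i}-\sum_{2i+1\ge j}q^{-i-1}.
\]
This is $0$ for odd $j$ and $q^{-j/2}$ for even $j$. In the latter case $S\ne0$, so $S'=0$ if $j>0$.
\end{proof}

\subsection{A quadratic integral}

Let $H\in\co[t]$ have degree at most $2$. Let $\mu$ be the minimum of $e$ and the valuations of its coefficients. Let $\kappa\ge0$ be the largest integer such that $e':=e-\mu-2\kappa\ge0$ and
\[
H_1(t):=\varpi^{-\mu-2\kappa}H(t_0+\varpi^\kappa t)\in\co[t]
\]
for some $t_0\in\co$. Put
\[
\lambda:=\begin{cases}
q/(q+1)&e'=0,\\
1-q^{-1}+q^{-2}&e'\ge2\text{ and $H_1\bmod\gp$ has a double root},\\
1-n/(q+1)&\text{otherwise},
\end{cases}
\]
where $n$ is the number of distinct roots of $H_1\bmod\gp$ in $\F_q$.

\begin{lem}\label{lem:Q}
We have
\begin{equation}\label{eq:Q}
Q_e(H):=\int_\co\|H(t)\|_e\,dt
=q^{-\mu}\left(\frac{q^2(1-q^{-3\kappa})}{q^2+q+1}+q^{-3\kappa}\lambda\right).
\end{equation}
\end{lem}

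\begin{proof}
For $0\le i\le e$ we have $\|\varpi^iy\|_e=q^{-i}\|y\|_{e-i}$, so we may assume $\mu=0$. If $\kappa\ge1$, then $H(t_0)\in\gp^{2\kappa}$ and $H'(t_0)\in\gp^\kappa$, so the coefficient of $t^2$ is a unit. Outside $t_0+\gp^\kappa$ we therefore have $\ord H(t)=2\ord(t-t_0)<e$. This region contributes $(1-q^{-1})\sum_{i<\kappa}q^{-3i}$, which is the first term. The disc $t_0+\gp^\kappa$ contributes $q^{-3\kappa}Q_{e'}(H_1)$.

It remains to see that $Q_{e'}(H_1)=\lambda$. This is immediate if $e'=0$. Otherwise $H_1\not\equiv0\bmod\gp$, and we consider the residue classes of $t$ separately. A non-root contributes $q^{-1}$. A simple root contributes $\int_\gp|y|\,dy=1/(q(q+1))$, and so does a double root if $e'=1$. If $e'\ge2$, then $H_1$ is constant modulo $\gp^2$ on the class of a double root. By the maximality of $\kappa$ its valuation there is $1$, so the class contributes $q^{-2}$.
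\end{proof}

\section{Computation of residues}\label{sec:residue}

We now prove Theorem \ref{thm:main}. In type $0$ we have $Z_\ell=\PP^1$, and the entries follow directly from \eqref{eq:Lambda} and \eqref{eq:BC}. The other types rest on the following.

\begin{prop}\label{prop:M}
With $S$ attached to the elements \eqref{eq:b}, we have
\[
M_\ell(a)=\begin{cases}
\cI(x)&\text{\rm type I},\\
q^h\Lambda(h+1-r)+q^{\ell-r}\Lambda(\ell)&\text{\rm type II},\\
q^{r-1}\nu(x_1)S+q^{\ell-r}\Lambda(\ell)&\text{\rm type III}.
\end{cases}
\]
The number of roots of $x$ in $\PP^1\setminus Z^*$ is $n(x)$, $1$ and $0$ respectively.
\end{prop}

\begin{proof}
We apply \eqref{eq:Mreduce}. In type I, $Z^*$ is empty. In the other types $\vol(Z^*)=q^{-r}$, and $\PP^1\setminus Z^*$ consists of the points $(1:s)$ with $s\in\gp^{1-r}$. Here $r-1<\rho\le r$, where $\rho$ belongs to $w=(0,1)$.

In type II we have
\[
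\ord x_1>h-\rho,\qquad \ord x_3\ge h+\rho,\qquad \ord x_4\ge h+2\rho.
\]
So $x(1,s)=x_1+x_2s+x_3s^2+x_4s^3$ satisfies \eqref{eq:hensel} with $n=1-r$. It has one root in $\gp^{1-r}$, and \eqref{eq:linear} gives the formula.

In type III we have $\ord x_{i+1}\ge m+i\rho$, so $b_i\in\gp$. Moreover
\begin{equation}\label{eq:rescale}
x(1,\varpi^{1-r}t)=x_1\n(1+t\eta).
\end{equation}
This has no root $t\in\co$, and the substitution $s=\varpi^{1-r}t$ gives the formula.
\end{proof}

\subsection{Unramified computation}

Let $c=0$, so that $\ell=e$. The column for $\cB_e(a)$ follows from \eqref{eq:Breduce}, Proposition \ref{prop:M} and Lemma \ref{lem:Q}, since $H(t)=f'(\varpi^rt)$. It remains to simplify $(1-z)M_e(a)$, using $q=z^{-3}$.

In type I, put $d:=\ord\operatorname{Disc}(\co_E)$. By \eqref{eq:gamma} and the definition of $k$,
\[
\Gamma_E(\chi)=q^{-d/2}z^{-d}\prod_i(1+z^{d_i}),\qquad
\chi(P(x))|P(x)|^{-1/6}=z^{-2d-4k}q^{-d/2-k}.
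\]
Proposition \ref{prop:gamma} then gives $\cI(x)=z^{-k}\prod_i(1+z^{d_i})$.

In type II,
\[
(1-z)M_e(a)=(1-q^{-1})\bigl(z^{1-2h-r}+z^{3r-2e}\bigr).
\]
Substituting $e-h=2r-1$ or $e-h=2r$ gives the entry.

In type III we have $S=1$. Write $e-m=3(r-1)+i$ with $i\in\{1,2,3\}$. Then
\[
(1-z)M_e(a)=z^{i-e-m}\bigl\{1-z+(1-z^3)z^{3-2i}\bigr\}.
\]
For $i=1,2,3$ the expression in braces is $1-z^4$, $z^{-1}(1+z)(1-z^2)$ and $z^{-3}(1-z^4)$ respectively. This proves Theorem \ref{thm:main} (1).

\subsection{Ramified computation}

Let $c\ge1$. Then $\Lambda$ vanishes identically, so $M_\ell(a)=0$ in type II. In type I we apply Proposition \ref{prop:gamma}. In type III, Proposition \ref{prop:M} and \eqref{eq:rescale} give
\[
M_\ell(a)=q^{r-1}\nu(x_1)\,S,\qquad \cI(x)=q^{r-1}\nu(x_1)\,(S+S').
\]
By Lemma \ref{lem:wild}, $M_\ell(a)$ is $q^{r-1}\nu(x_1)$ if $j=0$, is $0$ if $j$ is odd, and is $\cI(x)$ if $j>0$ is even. This completes the proof of Theorem \ref{thm:main}. \qed

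\begin{proof}[Proof of Corollary \ref{cor:poles}]
We use Theorem \ref{thm:TT}. For $\chi=\mathbf1$ the residue at $s=1$ is positive, since $\cB_e(a)\ge0$. The unramified values of $\cC_e$ are nonzero, since $0<|z|<1$. A ramified value vanishes exactly in the last row of the table in Theorem \ref{thm:main} (2).

If $p\ne3$, then $c=1$ and $j=0$. If $p=3$, then $c=2$, and $\chi_3(1+3y)=\zeta^y$ for a primitive cube root of unity $\zeta$. Hence
\[
S=\frac13\sum_{t=0,\pm1}\zeta^{((b_1+b_3)t+b_2t^2)/3}.
\]
This vanishes exactly when $9\mid b_2$ and $9\nmid b_1+b_3$. By Lemma \ref{lem:wild}, that is the condition for $j$ to be odd.
\end{proof}

Over $\Q_3$, the same sum shows that $j=2$ if $9\nmid b_2$, and $j=0$ if $9$ divides both $b_2$ and $b_1+b_3$.

\begin{rem}
For $F=\Q_2$, $e=2$ and $a=(0,1,2,0)$, we find $H=2+4t$ and $\cB_2(a)=2$. The table of \cite[Proposition 8.16]{TT} lists $5/3$, and this entry should be corrected. As a check, the mean of $\cB_2$ over the lifts of $(0,1,0,0)\bmod2$ must equal $\cB_1=4/3$. Half of these lifts are maximal and have value $1$, and a quarter have value $4/3$. The remaining quarter must therefore have value $2$.
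\end{rem}

\begin{rem}
Wright's residue formula \cite{W1} holds over any number field. Up to normalization, its factors at the finite places are the distributions evaluated here. Every Schwartz--Bruhat function on $V(F)$ is a finite combination of dilates of characteristic functions of congruence classes. So Theorem \ref{thm:main} evaluates these factors for all test functions.
\end{rem}

\section{Computation of orbital Gauss sums}\label{sec:gauss}

Let $F=\Q_p$ and $N=p^e$. Let $\chi$ be a character modulo $p^e$ of conductor $p^c$, extended to $\Q_p^\times$ by $\chi(p)=1$. Put
\[
\Theta(y):=\frac1{\varphi(p^e)}\sum_{t\in(\Z/p^e\Z)^\times}\overline\chi(t)\exp(2\pi\sqrt{-1}\,ty/p^e).
\]
If $c=0$, then $\Theta(y)$ is $1$ on $\gp^e$, is $-1/(p-1)$ for $\ord y=e-1$, and is $0$ elsewhere. If $c\ge1$, it is $\chi(y)\tau(\overline\chi)/\varphi(p^c)$ for $\ord y=e-c$, and is $0$ elsewhere. Here $\tau$ is the usual Gauss sum.

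\subsection{The case $b=(1,0,0,0)$}

The quantities in the next formula are given by Theorem \ref{thm:main}, together with $M_0(a)=(1+p^{-1})\Lambda(0)$.

\begin{prop}\label{prop:cube}
Let $b=(1,0,0,0)$. Then $W(\chi,a,b)=0$ unless $\chi^3=\mathbf1$, in which case
\[
W(\chi,a,b)=|G_N|\,\frac{M_\ell(a)-M_{\ell-1}(a)}{1+p^{-1}}\times
\begin{cases}
\bigl(p^e\Lambda(e)-p^{e-1}\Lambda(e-1)\bigr)^{-1}&c=0,\\
p^{-2(e-c)/3}\,\tau(\overline\chi)/\varphi(p^c)&c\ge1.
\end{cases}
\]
\end{prop}

\begin{proof}
If $g$ has first row $w$, then $[ga,b]=a(w)/\det g$. For fixed $w$, the determinant is equidistributed among the units. So $W(\chi,a,b)/|G_N|$ is the mean of $\Theta(a(w))$ over primitive $w$. Scaling $w$ by units shows that this mean vanishes unless $\chi^3=\mathbf1$.

Let $\chi^3=\mathbf1$. By definition, $M_\ell(a)=\int_{\PP^1}\nu_\ell(x(w))\,dw$, where $\nu_\ell$ is obtained from $\nu$ by averaging over $\gp^\ell$. If $c\ge1$, then $\nu_\ell-\nu_{\ell-1}$ is the restriction of $\nu$ to $\ord y=e-c$. If $c=0$, it is supported on $\gp^{e-1}$, has integral $0$, and is constant both on $\gp^e$ and on $\gp^{e-1}\setminus\gp^e$. In each case $\Theta$ is $\nu_\ell-\nu_{\ell-1}$ times the stated constant.
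\end{proof}

\subsection{The case $N=p^4$}

\begin{proof}[Proof of Theorem \ref{thm:elliptic}]
Let $a=(1,0,-p^2,0)$ and $b=(p^3B,p^2A,0,1)$. Averaging over scalar matrices gives $W(\mathbf1,a,b)=\sum_g\Theta([ga,b])$. For $g=\left(\begin{smallmatrix}\alpha&\beta\\\gamma&\delta\end{smallmatrix}\right)$ we have
\[
(\det g)[ga,b]\equiv\gamma^3-p^2\gamma\delta^2+3p^2A\alpha^2\gamma+p^3B\alpha^3\pmod{p^4}.
\]
The terms with $p\nmid\gamma$ vanish. If $\gamma=pn$, then $\alpha$ and $\delta$ are units, and the right side is
\[
p^3\bigl(n^3-n\delta^2+3An\alpha^2+B\alpha^3\bigr).
\]
There are $p(p-1)^2$ triples $(n,\alpha,\delta)$ modulo $p$, and each comes from $p^{12}$ matrices. The cubic in parentheses vanishes at $(p-1)T$ of them, where
\[
T:=\bigl|\{(n,\delta)\in\F_p\times\F_p^\times\mid n\delta^2=n^3+3An+B\}\bigr|.
\]
Hence
\[
W(\mathbf1,a,b)=p^{12}\Bigl\{(p-1)T-\frac{p(p-1)^2-(p-1)T}{p-1}\Bigr\}=p^{13}(T-p+1).
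\]
Since $p\nmid B$, every solution has $n\ne0$. The map $(X,Y)=(1/n,\delta/n)$ identifies the solutions with the affine points of $\cE$ with $XY\ne0$. The omitted points are $(0,\pm1)$ and the $2$-torsion points. So $T=p-1-t_p-|\cE(\F_p)[2]|$, which gives the formula.

Now let $A=B=1$. Then $\cE$ has $j$-invariant $-6912/5$, so it has no complex multiplication. By the Sato--Tate theorem \cite{BGHT}, $t_p$ is unbounded. Suppose that finitely many rational functions accounted for the values $p^{-13}W(\mathbf1,a,b)$. By Hasse's bound, any of them that is used for infinitely many $p$ is $O(\sqrt p)$ along those primes, and so is bounded at infinity. Then $t_p$ would be bounded, a contradiction.
\end{proof}

\end{document}
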